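\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\D{\mathcal{D}}
\def\co{\colon\thinspace}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
\newcommand{\Khr}{\widetilde{\Kh}}
\newcommand{\Cr}{\widetilde{C}}

\begin{document}

\title{Strict growth of Khovanov homology under ribbon concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every ribbon concordance between distinct knots has a band for which all framings, with at most one exception, make the rank of Khovanov homology increase strictly. For a concordance supported in a rational tangle with non-split complement, there is no exception.
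\end{abstract}

\maketitle

Let $J_0,\dots,J_n$ be knots lying in disjoint balls in $S^3$. A \emph{band connected sum} of $J_0,\dots,J_n$ is a knot $K$ obtained from their union by surgery along $n$ disjoint bands, which may be knotted and linked in any way. There is a \emph{ribbon concordance} from $K_0$ to $K_1$ precisely when $K_1$ is a band connected sum of $K_0$ and some unknots: the unknots are the local minima of the concordance and the bands are its saddles. We always regard a ribbon concordance as coming with such a presentation. The \emph{linking circle} of a band is a small circle enclosing its two edges. The band is \emph{nugatory} if this circle bounds a disk in $S^3\smallsetminus K$.

We take coefficients in $\F=\Z/2$ and write $r(L)$ for the dimension of the reduced Khovanov homology $\Khr(L)$. Thus $\dim\Kh(L)=2r(L)$ \cite{Shumakovitch}, and $r$ is multiplicative under connected sum.

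Levine and Zemke \cite{LZ}, following Zemke's work on knot Floer homology \cite{Zemke}, proved that the map on Khovanov homology induced by a ribbon concordance from $K_0$ to $K_1$ is injective. Hence $r(K_0)\le r(K_1)$. Their motivation was Gordon's conjecture \cite{Gordon} that ribbon concordance is a partial order, which Agol \cite{Agol} later proved using representation varieties. What their method would need in order to prove the conjecture is a positive answer to the following.

\begin{question}
If there is a ribbon concordance from $K_0$ to $K_1$ and $r(K_0)=r(K_1)$, must $K_0$ and $K_1$ be isotopic?
\end{question}

A positive answer would be stronger than Agol's theorem, since it would bound the length of every descending chain of ribbon concordances; compare \cite{AgolRen,BHS}. When $K_0$ is the unknot, the answer is yes by Kronheimer--Mrowka \cite{KM}. Wang \cite{Wang} showed that it is yes for every $K_0$ when the concordance has a single band.

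In this note we allow any knot $K_0$ and any number of bands. We do not answer the question in full. We prove that the answer is yes for all but at most one framing of a suitable band, and our argument says nothing about that remaining framing.

If $b$ is a band of a band connected sum $K$, let $K^k$ be the knot obtained by adding $k\in\Z$ half twists to $b$. It is a band connected sum of the same knots. Put $r_\#=r(J_0)\cdots r(J_n)$. By \cite{Miyazaki} and \cite{LZ}, we have $r(K^k)\ge r_\#$ for every $k$. Omitting the band $b$ produces a two-component link, which we call the \emph{cut link} of $b$. Our main result is:

\begin{theorem}\label{thm:main}
Let $K$ be a band connected sum of $J_0,\dots,J_n$, and let $b$ be a band that is not nugatory. Then $r(K^k)>r_\#$ for all but at most one $k\in\Z$. More precisely:
\begin{enumerate}
\item\label{item:nonsplit} If the cut link of $b$ is not split, then for all $k,l\in\Z$,
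\[
r(K^k)+r(K^l)\ \ge\ 2r_\#+2|k-l|.
\]
\item\label{item:split} If the cut link of $b$ is split, then $r(K^k)>r_\#$ for all $k\in\Z$.
\end{enumerate}
\end{theorem}

Part \eqref{item:split} is a consequence of Wang's theorem. Part \eqref{item:nonsplit} can only arise when there are at least two bands, and it is the new ingredient. Together they give:

\begin{corollary}\label{cor:ribbon}
Every ribbon concordance from $K_0$ to a different knot $K_1$ has a band such that $r(K_1^k)>r(K_0)$ for all but at most one $k\in\Z$.
\end{corollary}

In particular, any counterexample to the question ceases to be one when a single half twist is added to the right band.

Our second result places no condition on the framings, but assumes that the concordance is localized. A \emph{Conway tangle} will mean a pair of disjoint proper arcs in $B^3$, considered up to isotopy rel boundary. It is \emph{split} if a properly embedded disk separates the two arcs. A ribbon concordance from a Conway tangle $T_0$ to $T_1$ is given, as above, by unknots and bands in the interior of the ball. For any Conway tangle $E$, it extends by a product to a ribbon concordance from $E\cup T_0$ to $E\cup T_1$.

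\begin{theorem}\label{thm:local}
Suppose there is a ribbon concordance from a Conway tangle $T_0$ to $T_1$. Then one of the following holds:
\begin{enumerate}
\item\label{item:equal} $r(E\cup T_0)=r(E\cup T_1)$ for every Conway tangle $E$.
\item\label{item:strict} $r(E\cup T_0)<r(E\cup T_1)$ for every non-split Conway tangle $E$, and for all but at most one rational tangle $E$.
\end{enumerate}
If $T_0$ is rational and $T_1\ne T_0$, then \eqref{item:strict} holds.
\end{theorem}

The study of Khovanov homology under twisting of a ribbon band goes back to Hedden--Watson \cite{HW} and Wang \cite{Wang}, who treat split cut links. For non-split cut links we rely on the split link detection theorem of Lipshitz--Sarkar \cite{LS}. Theorem \ref{thm:local} uses the multicurve invariants of Kotelskiy--Watson--Zibrowius \cite{KWZ}, which were applied to twist families, and to Wang's results, in \cite{KLMWZ}. In both proofs, the computation with dots is the mechanism of \cite{LZ}, in the algebraic form used by Sarkar \cite{Sarkar}.

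\subsection*{Applications}

Fix a ribbon concordance from $K_0$ to $K_1$ with bands $b_1,\dots,b_n$. For $\mathbf k\in\Z^n$, let $K_1^{\mathbf k}$ be the result of adding $k_i$ half twists to $b_i$ for each $i$. Every one of these knots receives a ribbon concordance from $K_0$. Call $\mathbf k$ \emph{exceptional} if $r(K_1^{\mathbf k})=r(K_0)$ although $K_1^{\mathbf k}$ is not isotopic to $K_0$. By Corollary \ref{cor:ribbon}, each exceptional point lies on a line parallel to a coordinate axis that contains no other exceptional point. Counting such lines, we see that the question has a positive answer for almost all framings:

\begin{corollary}
A cube in $\Z^n$ containing $N^n$ points contains at most $nN^{n-1}$ exceptional points.
\end{corollary}

The contrapositive of Corollary \ref{cor:ribbon} is a criterion for isotopy involving $n+1$ ranks. Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\Z^n$.

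\begin{corollary}
If $r(K_1)=r(K_1^{\mathbf e_1})=\dots=r(K_1^{\mathbf e_n})=r(K_0)$, then $K_1$ is isotopic to $K_0$.
\end{corollary}

The generalized cosmetic crossing conjecture predicts that adding full twists to a non-nugatory band always changes the knot type; see \cite{Wang}. Theorem \ref{thm:main} confirms this for every band in every presentation of a connected sum as a band connected sum of its summands. This includes every band of a ribbon concordance from a knot to itself.

\begin{corollary}
Suppose a band connected sum $K$ of $J_0,\dots,J_n$ is isotopic to $J_0\#\cdots\#J_n$, and let $b$ be a non-nugatory band. Then $r(K^k)\ge r(K)+2|k|$. In particular, $K^k$ is not isotopic to $K$ for any $k\ne0$.
\end{corollary}

Indeed, the equality $r(K)=r_\#$ excludes case \eqref{item:split}, so we may take $l=0$ in case \eqref{item:nonsplit}. Finally, Theorem \ref{thm:local} answers the question completely for the following concordances, regardless of the number of bands.

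\begin{corollary}
Let $B\subset S^3$ be a ball that meets $K_0$ in a rational tangle, and suppose the complementary tangle is not split. If a ribbon concordance from $K_0$ to $K_1$ is supported in $B$, then either $K_1$ is isotopic to $K_0$ or $r(K_1)>r(K_0)$.
\end{corollary}

\subsection*{Proof of the main theorem}

The proof compares two estimates for a complex built from the cut link. We begin by recalling the basepoint action. A point $a$ on a link diagram determines a chain map $x_a$ on the Khovanov complex, namely the map of the product cobordism with a dot at $a$. These maps commute and square to zero. They also act on the reduced complex $\Cr$ at a basepoint $p$, where $x_p=0$. We need the following standard facts.

\begin{itemize}
\item If $\mu$ is the map of an elementary saddle joining points $a$ and $a'$, and $\sigma$ is the map of the reverse saddle, then $\sigma\mu=x_a+x_{a'}$. This is the neck-cutting relation \cite[\S11.2]{BarNatan}. Saddle maps commute with dots placed away from the saddle.
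\item On homology, $x_a$ depends only on the component containing $a$, and the resulting module structure is a link invariant \cite[\S2]{HN}.
\item For a knot $J$, the module $\Kh(J)$ is free of rank $r(J)$ over $\F[x]/(x^2)$ \cite{Shumakovitch}; see also \cite{LS}.
\end{itemize}

Now let $K$ and $b$ be as in Theorem \ref{thm:main}. Write $J=J_0\sqcup\dots\sqcup J_n$, and let $L$ be the cut link of $b$. By shrinking the bands, choose a diagram of $J$ in which every band is an elementary saddle. Let $p$ and $q$ be the midpoints of the two arcs along which $b$ is attached. They lie on different components of $L$. Reduce at $p$, and let $X=x_q$. For $m\ge1$, define
\[
D_m=\Cr(L)\otimes_\F \F[u]/(u^m),\qquad\text{with differential }\partial+uX.
\]

\begin{proposition}\label{prop:upper}
If $|k-l|=m\ge1$, then $\dim H(D_m)\le r(K^k)+r(K^l)$.
\end{proposition}

\begin{proof}
Let $I$ be the identity tangle on two strands and $U$ the cup-cap tangle. For one of the two choices of handedness, the complex of the two-strand braid with $m$ half twists is homotopy equivalent, as a complex of dotted cobordisms over $\F$, to
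\[
I\longrightarrow U\xrightarrow{\ x_++x_-\ }U\xrightarrow{\ x_++x_-\ }\cdots\xrightarrow{\ x_++x_-\ }U.
\]
Here there are $m$ copies of $U$, the first map is a saddle, and $x_+$ and $x_-$ are dots on the two arcs of $U$. This is Khovanov's computation \cite[\S6.2]{Khovanov}; in tangle form it follows by induction on $m$ using delooping and cancellation \cite{BarNatanFast}.

After interchanging $k$ and $l$ if necessary, $K^l$ is obtained from $K^k$ by inserting this braid along the two edges of $b$. Inserting $I$ gives $K^k$, and inserting $U$ gives $L$. Place the basepoint at an endpoint of the braid on the side of $p$. The homotopy equivalence is local, so it commutes with the basepoint action and passes to reduced complexes. There, one of $x_\pm$ is zero and the other is $X$. The twists already present in $K^k$ appear in the resulting diagram of $L$ as kinks. Removing them is a homotopy equivalence of $\Cr(L)$ respecting the basepoint action up to quasi-isomorphism \cite{LS}, so it does not change $H(D_m)$. Thus, ignoring gradings, we obtain an exact triangle
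\[
\cdots\to\Khr(K^l)\to\Khr(K^k)\to H(D_m)\to\Khr(K^l)\to\cdots,
\]
which gives the inequality.
\end{proof}

The next proposition is the only place where the remaining bands enter.

\begin{proposition}\label{prop:rank}
The map $X\co\Khr(L)\to\Khr(L)$ has rank at least $r_\#$.
\end{proposition}

\begin{proof}
Renumber the knots so that $p\in J_0$, and write $x_i$ for the action of a point of $J_i$ on $\Khr(J)$. Thus $x_0=0$. Computing with a split diagram gives
\[
\Khr(J)\cong\Khr(J_0)\otimes\Kh(J_1)\otimes\dots\otimes\Kh(J_n),
\]
which is free of rank $r_\#$ over $\F[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$.

Let $\mu\co\Khr(J)\to\Khr(L)$ be the composite of the saddle maps for the bands other than $b$, and let $\sigma$ be the composite of the reverse saddles. Since $X=x_p+x_q$, neck-cutting gives
\[
\sigma\circ X\circ\mu=\prod_{\{i,j\}}(x_i+x_j),
\]
with one factor for each of the $n$ bands, where $J_i$ and $J_j$ are the knots that the band joins.

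Because $K$ is connected, the bands are the edges of a tree on $\{0,\dots,n\}$. A nonzero term of the expanded product selects one endpoint of each edge, never selects $0$, and never selects a vertex twice. In a tree there is exactly one such selection: each edge selects its endpoint farther from $0$. Hence $\sigma X\mu=x_1\cdots x_n$, which has rank $r_\#$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $L$ is not split, then $\dim H(D_m)\ge 2r_\#+2m$ for all $m\ge1$.
\end{proposition}

\begin{proof}
Consider $D=\Cr(L)\otimes\F[[u]]$ with differential $\partial+uX$. It is finitely generated and free over the discrete valuation ring $\F[[u]]$. By Smith normal form, it is a direct sum of $d$ copies of $\F[[u]]$ with zero differential and of two-term complexes
\[
\F[[u]]\xrightarrow{\ u^{j}\ }\F[[u]],\qquad j\ge0.
\]
Let $t_j$ be the number of summands with exponent $j$. Since $D_m=D/u^mD$,
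\begin{equation}\label{eq:count}
\dim H(D_m)=dm+2\sum_{j\ge1}t_j\min(j,m)\ \ge\ dm+2t_1.
\end{equation}

We first identify $t_1$. The complex $D_1$ is $\Cr(L)$, and $D_2$ is the mapping cone of $X$. Therefore $2\dim H(D_1)-\dim H(D_2)$ is twice the rank of $X$ on $\Khr(L)$. By \eqref{eq:count}, it also equals $2t_1$. Proposition \ref{prop:rank} now gives $t_1\ge r_\#$.

The integer $d$ is the dimension of $H(D[u^{-1}])$ over the field of Laurent series. The complex $D[u^{-1}]$ is the \emph{unrolled} complex of Lipshitz and Sarkar, who proved that it is acyclic if and only if a sphere in $S^3\smallsetminus L$ separates $p$ from $q$ \cite[Theorem 2]{LS}. Hence $d>0$. Moreover, \eqref{eq:count} with $m=1$ shows that $d\equiv r(L)\pmod 2$. The rank $r(L)$ is even, because the Euler characteristic of the reduced Khovanov homology of a two-component link is $\pm2$. Thus $d\ge2$, and the result follows from \eqref{eq:count}.
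\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $k\ne l$, part \eqref{item:nonsplit} follows from Propositions \ref{prop:upper} and \ref{prop:lower}. For $k=l$, it is the inequality $r(K^k)\ge r_\#$.

For \eqref{item:split}, write $L=L'\sqcup L''$. A band joining the components of a split link is called \emph{trivial} if some splitting sphere meets it in a single arc running across it. Adding twists to the band does not affect this property. A trivial band is nugatory, since its linking circle can be placed in the sphere, where it bounds a disk missing the knot. So each $K^k$ is a band sum of $L'$ and $L''$ along a nontrivial band.

Wang \cite{Wang} proved that the Khovanov homology over $\F$ of a band sum of a split two-component link has the same dimension as that of the connected sum only if the band is trivial. Therefore $r(K^k)>r(L')r(L'')$. The knots $L'$ and $L''$ are band connected sums of complementary subcollections of $J_0,\dots,J_n$, so $r(L')r(L'')\ge r_\#$.

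In either case, $r(K^k)=r_\#$ for at most one value of $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ribbon}]
Here $r_\#=r(K_0)$, so it suffices to find a non-nugatory band. We follow Gordon \cite[\S3]{Gordon}. Let $Y_0$, $Y_1$, and $W$ be the exteriors of $K_0$, $K_1$, and the concordance. Then $W$ is obtained from $Y_1\times[0,1]$ by attaching a $2$-handle along the linking circle of each band, followed by $3$-handles.

Suppose every band is nugatory. Then $\pi_1(Y_1)\to\pi_1(W)$ is an isomorphism. The map $\pi_1(Y_0)\to\pi_1(W)$ is injective \cite[Lemma 3.1]{Gordon}, so we obtain an injection $\pi_1(Y_0)\to\pi_1(Y_1)$ that preserves the meridian and longitude. If either knot is trivial, then both longitudes are null-homotopic and both knots are trivial. Otherwise, by Waldhausen's theorem \cite{Waldhausen}, the injection is induced by a covering map. This map has degree one on the boundary, so it is a homeomorphism preserving meridian and longitude. In both cases $K_0$ is isotopic to $K_1$, contrary to hypothesis.
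\end{proof}

\subsection*{Proof of the theorem for tangles}

Mark one endpoint of each Conway tangle. Let $\D(T)$ be Bar-Natan's complex of $T$, in the form used in \cite{KWZ}. It is defined over $\F[H]$, with the following relations: an undotted sphere is $0$, a sphere with one dot is $1$, and a saddle followed by its reverse is $x_a+x_{a'}+H$. Sliding a dot past a crossing changes $x_a$ by $H$, up to homotopy \cite{Alishahi,KWZ}.

By \cite[Theorem 1.5]{KWZ}, homotopy types of finitely generated bigraded complexes of this kind correspond bijectively to bigraded multicurves with local systems in the four-punctured sphere. Direct sum corresponds to union. The multicurve $\Khr(T)$ is the one associated to the mapping cone of $H\co\D(T)\to\D(T)$.

\begin{proposition}\label{prop:summand}
If there is a ribbon concordance from $T_0$ to $T_1$, then $\Khr(T_1)$ is the union of $\Khr(T_0)$ and a possibly empty multicurve $N$.
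\end{proposition}

\begin{proof}
Write the concordance map as $f=\mu\circ\phi\circ\iota$. Here $\iota$ is the birth of $n$ circles, $\phi$ is the homotopy equivalence of a sequence of Reidemeister moves, and $\mu$ consists of $n$ elementary saddles. Let $g=\epsilon\circ\phi^{-1}\circ\sigma$, where $\sigma$ consists of the reverse saddles and $\epsilon$ caps off the circles.

The map of a Reidemeister move commutes with dots outside the move, and any dot can be slid outside the move at the cost of a multiple of $H$. Consequently,
\[
g\circ f\ \simeq\ \epsilon\circ\prod_{i=1}^n\bigl(x_{a_i}+x_{a_i'}+c_iH\bigr)\circ\iota
\]
for some $c_i\in\F$, where $a_i$ and $a_i'$ lie on the two components joined by the $i$th band. Each term of the expanded product is the identity cobordism of $T_0$ together with $n$ spheres, carrying at most $n$ dots in total. It vanishes unless every sphere has a dot.

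The bands form a forest, each tree of which contains exactly one arc of $T_0$. As in Proposition \ref{prop:rank}, exactly one term survives, and it is the identity. Thus $g\circ f\simeq\id$. All of these maps and homotopies are $\F[H]$-linear, so the same relation holds on the mapping cones of $H$. The cone for $T_1$ is therefore homotopy equivalent to the direct sum of the cone for $T_0$ and another finitely generated bigraded complex, whose multicurve is $N$.
\end{proof}

We will use four known properties of these multicurves.

\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item \emph{Gluing} \cite[Theorems 1.9 and 5.25]{KWZ}. Writing $E^*$ for the mirror of $E$, we have
\[
2r(E\cup T)=\dim\HF\bigl(\Khr(E^*),\Khr(T)\bigr).
\]
The right side is a sum over pairs of components. A pair of non-homotopic curves contributes its minimal intersection number.
\item \emph{Geography} \cite{KWZlinear,KWZthin}. Every component of $\Khr(T)$ carries the one-dimensional local system and has a slope in $\mathbb{Q}P^1$. The simple closed curve of that slope divides the sphere into two twice-punctured disks, and the component is a primitive, non-simple closed curve in one of them. It is \emph{special} if that disk contains the marked puncture, and \emph{rational} otherwise.
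\item \emph{Rational tangles} \cite[Theorem 5.7]{KWZthin}. The multicurve of a rational tangle is a single figure-eight curve, rational and of the same slope as the tangle. No other tangle has this multicurve.
\item \emph{Split tangles} \cite[\S3]{KLMWZ}. If all components of $\Khr(T)$ are rational and have the same slope, then $T$ is split.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We first observe that two curves $\gamma,\gamma'$ as in (b) satisfy $\HF(\gamma,\gamma')=0$ if and only if they have the same slope and opposite types. If they do, they lie in disjoint disks. Conversely, suppose $\HF(\gamma,\gamma')=0$. The curves are not homotopic, since the identity of a non-contractible complex is not null-homotopic. So they can be made disjoint. A primitive, non-simple curve in a twice-punctured disk fills that disk. Hence $\gamma'$, which is also primitive and non-simple, must lie in the disk complementary to that of $\gamma$.

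Let $N$ be as in Proposition \ref{prop:summand}. By (a),
\[
2r(E\cup T_1)-2r(E\cup T_0)=\dim\HF\bigl(\Khr(E^*),N\bigr).
\]
If $N$ is empty, then \eqref{item:equal} holds. If in addition $T_0$ is rational, then $T_1=T_0$ by (c).

Suppose instead that $N$ has a component $\gamma$, of slope $s$, and that $r(E\cup T_0)=r(E\cup T_1)$. By the observation above, all components of $\Khr(E^*)$ have slope $s$ and the type opposite to that of $\gamma$. They cannot all be special: by (a) and (c), the union of $E$ with the rational tangle of slope $s$ would then have vanishing Khovanov homology. So they are all rational, and $E$ is split by (d). If $E$ is a rational tangle, then (c) shows that $E^*$ is the rational tangle of slope $s$. This proves \eqref{item:strict}.
\end{proof}

\begin{thebibliography}{KLMWZ}

\bibitem[Ago]{Agol} I. Agol, \emph{Ribbon concordance of knots is a partial ordering}, Comm. Amer. Math. Soc. \textbf{2} (2022), 374--379.

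\bibitem[AR]{AgolRen} I. Agol and Q. Ren, \emph{Ribbon concordance of fibered knots and compressions of surface homeomorphisms}, arXiv:2603.10884.

\bibitem[Ali]{Alishahi} A. Alishahi, \emph{Unknotting number and Khovanov homology}, Pacific J. Math. \textbf{301} (2019), 15--29.

\bibitem[BHS]{BHS} J. A. Baldwin, J. Hanselman, and S. Sivek, \emph{Ribbon concordance and fibered predecessors, II: the general case}, arXiv:2602.21109.

\bibitem[BN1]{BarNatan} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem[BN2]{BarNatanFast} D. Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications \textbf{16} (2007), 243--255.

\bibitem[Gor]{Gordon} C. McA. Gordon, \emph{Ribbon concordance of knots in the $3$-sphere}, Math. Ann. \textbf{257} (1981), 157--170.

\bibitem[HN]{HN} M. Hedden and Y. Ni, \emph{Khovanov module and the detection of unlinks}, Geom. Topol. \textbf{17} (2013), 3027--3076.

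\bibitem[HW]{HW} M. Hedden and L. Watson, \emph{On the geography and botany of knot Floer homology}, Selecta Math. \textbf{24} (2018), 997--1037.

\bibitem[Kho]{Khovanov} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem[KLMWZ]{KLMWZ} A. Kotelskiy, T. Lidman, A. H. Moore, L. Watson, and C. Zibrowius, \emph{Cosmetic operations and Khovanov multicurves}, arXiv:2109.14049.

\bibitem[KWZ1]{KWZ} A. Kotelskiy, L. Watson, and C. Zibrowius, \emph{Immersed curves in Khovanov homology}, arXiv:1910.14584.

\bibitem[KWZ2]{KWZthin} A. Kotelskiy, L. Watson, and C. Zibrowius, \emph{Thin links and Conway spheres}, arXiv:2105.06308.

\bibitem[KWZ3]{KWZlinear} A. Kotelskiy, L. Watson, and C. Zibrowius, \emph{Khovanov multicurves are linear}, arXiv:2202.01460.

\bibitem[KM]{KM} P. B. Kronheimer and T. S. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{113} (2011), 97--208.

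\bibitem[LZ]{LZ} A. S. Levine and I. Zemke, \emph{Khovanov homology and ribbon concordances}, Bull. Lond. Math. Soc. \textbf{51} (2019), 1099--1103.

\bibitem[LS]{LS} R. Lipshitz and S. Sarkar, \emph{Khovanov homology detects split links}, arXiv:1910.04246.

\bibitem[Miy]{Miyazaki} K. Miyazaki, \emph{Band-sums are ribbon concordant to the connected sum}, Proc. Amer. Math. Soc. \textbf{126} (1998), 3401--3406.

\bibitem[Sar]{Sarkar} S. Sarkar, \emph{Ribbon distance and Khovanov homology}, Algebr. Geom. Topol. \textbf{20} (2020), 1041--1058.

\bibitem[Shu]{Shumakovitch} A. N. Shumakovitch, \emph{Torsion of Khovanov homology}, Fund. Math. \textbf{225} (2014), 343--364.

\bibitem[Wal]{Waldhausen} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

\bibitem[Wan]{Wang} J. Wang, \emph{The cosmetic crossing conjecture for split links}, arXiv:2006.01070.

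\bibitem[Zem]{Zemke} I. Zemke, \emph{Knot Floer homology obstructs ribbon concordance}, Ann. of Math. \textbf{190} (2019), 931--947.

\end{thebibliography}

\end{document}
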